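\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\theoremstyle{definition}
\newtheorem{Ass}{Assumption}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\lo}{\mathrm{L}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\sfA}{\mathsf{A}}
\newcommand{\sfB}{\mathsf{B}}
\newcommand{\sfC}{\mathsf{C}}
\newcommand{\sfF}{\mathsf{F}}
\newcommand{\sfO}{\mathsf{O}}
\newcommand{\sfa}{\mathsf{a}}
\newcommand{\Bl}{\mathsf{B}_{\lambda}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\bdelta}{\boldsymbol{\delta}}
\newcommand{\bDelta}{\boldsymbol{\Delta}}
\newcommand{\bOmega}{\boldsymbol{\Omega}}
\newcommand{\rd}{\overleftarrow{\partial}}
\newcommand{\ld}{\overrightarrow{\partial}}
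\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\sbv}[2]{(\!(#1\,;#2)\!)}
\newcommand{\holo}[3]{H(#1)\vert_{#2}^{#3}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\End}{End}

\begin{document}

\title[Generalized Wilson loops in $BF$ theories]
{Generalized Wilson loops in higher-dimensional $BF$ theories:
One short proof of closedness for all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper gives a short proof of the theorem of Cattaneo and Rossi that the
generalized Wilson loops of $BF$ theories with polynomial $B$-interactions are
closed under the combined de~Rham and Batalin--Vilkovisky differential.
After one Clifford generator is adjoined, the even-dimensional observable
becomes, like the odd-dimensional one, a trace of the holonomy of a flat
superconnection. All cases then follow from the uniqueness of solutions of a
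linear ordinary differential equation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Topological $BF$ theories possess, in every dimension, observables with values
in the differential forms on the loop space. These generalized Wilson loops
were introduced in \cite{CCR}. Their fundamental property is that the exterior
derivative and the Batalin--Vilkovisky (BV) differential, twisted by a suitable
$B$-interaction, act on them in the same way up to a sign. Cattaneo and Rossi
proved this in three parts \cite[Theorems~7.2, 8.2 and~8.6]{CR}: for the cubic
interaction in odd dimensions, for polynomial interactions in odd dimensions,
and for polynomial interactions in even dimensions.

Our aim is to obtain all three from one short computation. After fixing
conventions in Section~\ref{sec-prel}, we find the action of the BV
differential on the superfields $\sfA$ and $\sfB$ in Section~\ref{sec-BV}.
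The theorem is proved in Section~\ref{sec-W}. The point is that, in even
dimensions, the superconnection
\[
\sfA+\lambda(\sfB)\,\epsilon,\qquad \epsilon\text{ odd},\quad\epsilon^2=1,
\]
is flat for the combined differential, and the observable is the trace of the
coefficient of $\epsilon$ in its holonomy. In odd dimensions one puts
$\epsilon=1$. Section~\ref{sec-gen} treats nontrivial bundles and
$\mathbb{R}^m$, and Appendix~\ref{app-hol} proves the two facts on parallel
transport that we use. We take definitions from \cite{CR}, but no results.

Let us compare this with earlier work. The proof in \cite{CR} differentiates
iterated integrals by Stokes' theorem on simplices and regroups the
contributions of the faces. In even dimensions it needs a second and longer
computation, which uses three more variation formulae and matches the faces of
each term with the BV variation of a lower one. We know of no other proof of
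that case. The identity for the holonomy of an odd superform is quoted from
\cite{CCR,CR} in \cite{CFP}. In the algebraic approach of \cite{ATZ} a
Maurer--Cartan element gives a Hochschild cycle, and the computation with faces
is contained in the theorem that Chen's map is a chain map. In the proof below
no iterated integral is differentiated, so there are no faces, and the second
computation is replaced by reading off the coefficient of $\epsilon$.

The ingredients have a history. The curvature interpretation of the BV
differential, for $\sfA$ alone and for $\sfA+\lambda(\sfB)$ in odd dimensions,
is in \cite[Sections~7, 8.1 and Appendix~B]{CR}. The transport of
superconnections goes back to Chen \cite{Chen} and is developed from its
differential equation by Igusa \cite{Ig}; our Appendix is this classical
argument, applied to the combined differential. BV-closed path-ordered
exponentials along a fixed curve are studied in \cite{Mn}. Adjoining $\epsilon$
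and tracing its coefficient is Quillen's device for the odd Chern character
\cite{Q}. The same odd trace is used for flat connections on surfaces in
\cite{ANPS}, and auxiliary units are used to combine even and odd forms into
one gauge field in \cite{KW}. What is new here, as far as we know, is the
identification of the even-dimensional observable with the odd trace of a flat
holonomy, and the single proof that results.

\section{Preliminaries}\label{sec-prel}
Let $P\to M$ be a principal $G$-bundle over an oriented manifold of dimension
$m\ge2$, and let $A_0$ be a background connection. We suppose that the Lie
algebra $\frg$ carries an invariant, nondegenerate, symmetric form
$\pair{\ }{\ }$, and we fix a finite-dimensional representation
$\rho\colon\frg\to\End V$.

\begin{Ass}\label{ass-M}
Until Section~\ref{sec-gen}, $M$ is closed and $P$ is trivialized.
\end{Ass}
In \cite{CR} the connection $A_0$ is also flat and acyclic; we will not need
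this.

The fields, ghosts and antifields are the components of two $\frg$-valued
superforms, $\sfA=A_0+\sfa$ and $\sfB$, of total degrees $1$ and $m-2$ (the
total degree is the form degree plus the ghost number). All products obey the
Koszul sign rule for the total degree, so they are the ``dot'' products of
\cite{CR}. All commutators are graded, and the trace $\Tr$ on $\End V$ vanishes
on them.

To check an identity, we give the fields coefficients in an arbitrary finite
Grassmann algebra, and we pull forms on the loop space $\lo M$ back to an
arbitrary smooth finite-dimensional family of loops. The differential equations
below are then linear equations in finite-dimensional algebras, depending
smoothly on parameters. Identities of formal power series in $\sfa$ and $\sfB$
follow by Taylor expansion.

\subsection{Iterated integrals}
Integration over a fiber, including $\int_M$, removes a volume form standing on
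the left. In particular, for $\triangle_n=\{0\le t_1\le\dots\le t_n\le1\}$ and
$\pi_n\colon\lo M\times\triangle_n\to\lo M$, the form
$\pi_{n*}(\dd t_1\cdots\dd t_n\,\omega)$ is the ordinary integral of $\omega$
over $\triangle_n$.\footnote{This orientation gives the signs of the faces used
in the proof of \cite[Theorem~D.3]{CR}, and makes the series defined there the
parallel transport. The volume form is printed in \cite{CR} in the reverse
order. Read literally, that would insert a factor $(-1)^{n(n-1)/2}$, in
conflict with both facts.}

Let $\ev(\gamma,t)=\gamma(t)$. For an $\End V$-valued superform $X$ on $M$ we
write
\[
\ev^*X=X(t)+\dd t\;\iota X(t),
\]
where $X(t)$ and $\iota X(t)$ are forms on $\lo M$; note that $X(0)=X(1)$.
If $X$ is odd, its parallel transport is the even, invertible solution of
\begin{equation}\label{ode}
\partial_t\holo Xst=\holo Xst\;\iota X(t),\qquad \holo Xss=1 .
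\end{equation}
For $X$ odd and $Y$ of either parity we set $h_0(X,Y)=\holo X01$ and
\begin{equation}\label{hn}
h_n(X,Y)=\pi_{n*}\Bigl[\holo X0{t_1}\,(\ev_1^*Y)\,\holo X{t_1}{t_2}\cdots
(\ev_n^*Y)\,\holo X{t_n}1\Bigr],
\end{equation}
where $\ev_i(\gamma;t_1,\dots,t_n)=\gamma(t_i)$.

\section{The BV action and the $\sfB$-interactions}\label{sec-BV}
The BV action is $S=\int_M\pair\sfB{\sfF_\sfA}$, with
$\sfF_\sfA=\dd\sfA+\frac12[\sfA,\sfA]$. The interaction $\sfO$ is determined by
a real polynomial $\lambda$ without constant term.

\begin{Ass}\label{ass-O}
One of the following holds.
\begin{itemize}
\item[(a)] $m$ is odd, $\lambda(x)=\kappa x$, and
$\sfO=\frac{\kappa^2}6\int_M\pair\sfB{[\sfB,\sfB]}$.
\item[(b)] $\frg$ is an associative algebra with a trace $\tr$,
$\pair\xi\eta=\tr\xi\eta$, and $\rho$ preserves products. The polynomial
$\lambda$ is odd if $m$ is odd, and
\[
\sfO=\sum_k\frac{\mu_k}{k+1}\int_M\tr\sfB^{k+1},
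\qquad\text{where}\quad\sum_k\mu_kx^k=\lambda(x)^2 .
\]
\end{itemize}
\end{Ass}
In both cases $\Bl:=\lambda(\rho(\sfB))$ has the parity of $m$.

\subsection{The twisted differential}
The left and right derivatives of a functional $K$ are defined by writing its
derivative in the direction $(\xi,\eta)$, where $\xi$ and $\eta$ have the
parities of $\sfa$ and $\sfB$, as
\begin{equation}\label{der}
\int_M\pair\xi{\ld_{\sfa}K}+\pair\eta{\ld_{\sfB}K}
=\int_M\pair{K\rd_{\sfa}}\xi+\pair{K\rd_{\sfB}}\eta .
\end{equation}
The super BV antibracket of a scalar functional $J$ with a possibly form-valued
functional $K$ is
\begin{equation}\label{bracket}
\sbv JK=\int_M\pair{J\rd_{\sfB}}{\ld_{\sfa}K}
-(-1)^m\pair{J\rd_{\sfa}}{\ld_{\sfB}K}.
\end{equation}
We put
\[
\bdelta_\lambda=\sbv{S+\sfO}{\ },\qquad D=\dd-(-1)^m\bdelta_\lambda ,
\]
where $\dd$ is the exterior derivative of the manifold on which the form lives.

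\begin{Lem}\label{lem-D}
$D$ is an odd derivation which equals $\dd$ on field-independent forms. It
commutes with pullbacks, with $\Tr$ and with derivatives in real parameters.
Writing $\sfA$ for $\rho(\sfA)$, we have
\begin{equation}\label{DAB}
D\sfA=-\sfA^2-\Bl^2,\qquad D\Bl=-[\sfA,\Bl].
\end{equation}
\end{Lem}

\begin{proof}
Let $J=S+\sfO$ and let $\theta$ be a new odd constant. Moving $\theta$ past
$\int_M$ gives the sign $(-1)^m$. So, by \eqref{der} and \eqref{bracket},
$\theta\bdelta_\lambda K$ is the derivative of $K$ in the direction
\[
\xi=(-1)^m\theta\,J\rd_{\sfB},\qquad \eta=-\theta\,J\rd_{\sfa}.
\]
The first two sentences of the Lemma are thus the usual properties of a
directional derivative and of $\dd$.

Integration by parts gives $J\rd_{\sfa}=(-1)^{m-1}\dd_\sfA\sfB$, where
$\dd_\sfA=\dd+[\sfA,\ ]$. Invariance of the pairing and cyclicity of $\tr$ give
$J\rd_{\sfB}=\sfF_\sfA+W$, where the even superform $W$ is
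$\frac{\kappa^2}2[\sfB,\sfB]$ in case~(a) and $\sum_k\mu_k\sfB^k$ in case~(b).
Hence
\[
(-1)^m\bdelta_\lambda\sfA=\sfF_\sfA+W,\qquad
(-1)^m\bdelta_\lambda\sfB=\dd_\sfA\sfB .
\]
Since $\rho(W)=\Bl^2$, the first equation gives the formula for $D\sfA$. The
second says that the odd derivations $D$ and $-[\sfA,\ ]$ agree on
$\rho(\sfB)$, so they agree on $\Bl$.
\end{proof}

\subsection{The master equation}
The next statement, also due to \cite{CR}, is not needed for
Theorem~\ref{main}. We include it, with its usual proof, for completeness and
for Corollary~\ref{cor-q}.

\begin{Prop}\label{prop-ME}
$\sbv SS=\sbv S\sfO=\sbv\sfO\sfO=0$.
\end{Prop}

\begin{proof}
The derivatives found above give
$\sbv SS=2\int_M\pair{\sfF_\sfA}{\dd_\sfA\sfB}$ and
$\sbv S\sfO=\int_M\pair W{\dd_\sfA\sfB}$. The first integrand is
$\dd\pair{\sfF_\sfA}\sfB$ by the Bianchi identity. The second is, by
invariance, the exterior derivative of the integrand of $\sfO$. So both
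integrals vanish. Finally, $\sbv\sfO\sfO=0$ because $\sfO$ does not involve
$\sfa$.
\end{proof}

\section{Generalized Wilson loops in all dimensions}\label{sec-W}
The generalized Wilson loop is the following form on $\lo M$:
\begin{equation}\label{defH}
\calH=\begin{cases}
\displaystyle\sum_{n\ge0}\Tr h_n(A_0,\sfa+\Bl)&\text{for $m$ odd},\\[3ex]
\displaystyle\sum_{n\text{ odd}}\Tr h_n(\sfA,\Bl)&\text{for $m$ even}.
\end{cases}
\end{equation}

\begin{Rem}
These are the functionals $\calH_\rho$ and $\calH^o_\rho$ of \cite{CR}. There,
every factor is carried to the base point by $T(t)=\holo{A_0}0t$: the
insertions are written as $T(t_i)(\ev_i^*Y)T(t_i)^{-1}$, and a factor $T(1)$ is
appended. For $m$ even the transports between insertions are
$T(s)\holo\sfA st\,T(t)^{-1}$, expanded in $\sfa$ as in Lemma~\ref{lem-Dyson}.
Multiplying out adjacent factors $T^{\pm1}$ gives \eqref{defH}.
\end{Rem}

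The main Theorem contains Theorems~7.2, 8.2 and~8.6 of \cite{CR}, which are,
respectively, case~(a), case~(b) with $m$ odd, and case~(b) with $m$ even.

\begin{Thm}\label{main}
Under Assumption~\ref{ass-O},
\[
\bigl(\dd-(-1)^m\bdelta_\lambda\bigr)\calH=0 .
\]
\end{Thm}

\begin{proof}
If $m$ is odd, put $\epsilon=1$. If $m$ is even, adjoin to the $\End V$-valued
superforms an odd constant $\epsilon$ with
\[
\epsilon^2=1,\qquad \epsilon x=(-1)^{|x|}x\epsilon,\qquad
D(x+y\epsilon)=Dx+(Dy)\epsilon
\]
for $x$ and $y$ free of $\epsilon$; then $D$ is still an odd derivation. In
both cases
\[
\sfC=\sfA+\Bl\epsilon
\]
is odd, and $\sfC^2=\sfA^2+\Bl^2+[\sfA,\Bl]\epsilon$. So \eqref{DAB} gives
$D\sfC+\sfC^2=0$. By Lemma~\ref{lem-flat}, the holonomy $U=\holo\sfC01$
satisfies
\begin{equation}\label{DU}
DU=-[\sfC(0),U].
\end{equation}

If $m$ is odd, then $\calH=\Tr U$ by Lemma~\ref{lem-Dyson}, and we take the
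trace of \eqref{DU}.

If $m$ is even, then $\epsilon$ commutes with $\Bl$ and with the transports of
$\sfA$, as these are even. Lemma~\ref{lem-Dyson} therefore gives
\[
U=\sum_{n\ge0}h_n(\sfA,\Bl\epsilon)=\sum_{n\ge0}h_n(\sfA,\Bl)\,\epsilon^n
=u+v\epsilon,
\]
where $u$ and $v$ are the sums of the $h_n(\sfA,\Bl)$ over even and over odd
$n$. Thus $\calH=\Tr v$. Since $u$ is even and $v$ is odd, the coefficient of
$\epsilon$ in \eqref{DU} is
\[
Dv=-[\sfA(0),v]-[\Bl(0),u],
\]
and again we take the trace.
\end{proof}

\begin{Rem}
For $m$ even, the remaining part of \eqref{DU} is
$Du=-[\sfA(0),u]+\Bl(0)v+v\Bl(0)$. Hence $D\Tr u=2\Tr(\Bl(0)v)$. This is the
obstruction, noticed in \cite{CR}, to including even $n$ in \eqref{defH}.
\end{Rem}

The quantum version of the theorem involves the BV Laplacian $\bDelta$, which
is defined only formally. In \cite{CR} the properties it needs come from formal
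rules and from a point-splitting prescription on framed imbeddings. We do not
construct $\bDelta$ either, and state these properties as hypotheses.

\begin{Cor}\label{cor-q}
Let $E=\exp(\ii\sfO/\hslash)$ and $\bOmega=\sbv S{\ }-\ii\hslash\bDelta$.
Suppose that $\bDelta E=0$, $\bDelta\calH=0$ and
$\bDelta(E\calH)=(\bDelta E)\calH+\sbv E\calH+E\bDelta\calH$. Then
$(\dd-(-1)^m\bOmega)(E\calH)=0$.
\end{Cor}

\begin{proof}
We have $\sbv SE=0$ by Proposition~\ref{prop-ME}, and
$-\ii\hslash\bDelta(E\calH)=E\sbv\sfO\calH$ by hypothesis. So
$\bOmega(E\calH)=E\,\bdelta_\lambda\calH$, and Theorem~\ref{main} applies.
\end{proof}

\section{Generalizations}\label{sec-gen}
The same proof gives the two extensions beyond Assumption~\ref{ass-M} that are
outlined in \cite[Section~9]{CR}.

\subsection{The case $M=\mathbb{R}^m$}
Compactness served only to integrate over $M$ and to integrate by parts. So
Theorem~\ref{main} holds for $A_0=0$ and rapidly decreasing fields. For
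families of paths that agree with a fixed straight line outside a compact
interval, apply Lemma~\ref{lem-flat} on $[-R,R]$ and let $R\to\infty$. Both
endpoint terms tend to zero, so $DU=0$. For $m$ even, $u$ and $v$ are then both
closed.

\subsection{Nontrivial bundles}
Suppose that $\rho$ comes from a representation of $G$ and, in case~(b), that
$G$ preserves the product and the trace. (The geometry of the pulled-back
bundles is discussed in \cite{R}.) Closedness can be checked on families of
loops parametrized by a ball $N$. Trivialize $\ev^*P$ over $N\times[0,1]$; the
proof of Lemma~\ref{lem-flat} applies in this trivialization. The frames at
$t=0$ and $t=1$ differ by a field-independent map $g\colon N\to GL(V)$, so
\[
\sfC(1)=g^{-1}\sfC(0)g+g^{-1}\dd g .
\]
As an endomorphism of the initial fiber the holonomy is $Ug^{-1}$, and each
$h_n$ acquires the same factor. Lemma~\ref{lem-flat} gives
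\[
D(Ug^{-1})=\bigl(U\sfC(1)-\sfC(0)U\bigr)g^{-1}-Ug^{-1}(\dd g)g^{-1}
=-[\sfC(0),Ug^{-1}].
\]
This is \eqref{DU}, and the rest of the proof is unchanged.

\appendix
\section{Parallel transport as a form on $\lo M$}\label{app-hol}
In the following two Lemmata the superforms may contain $\epsilon$; the
definitions \eqref{ode} and \eqref{hn} apply to them as they stand.

\begin{Lem}\label{lem-Dyson}
If $X$ and $Y$ are odd, then $\holo{X+Y}01=\sum_{n\ge0}h_n(X,Y)$, and likewise
on any subinterval.
\end{Lem}

\begin{proof}
Let $T=\holo X0t$. By \eqref{ode}, $Z=\holo{X+Y}0t\,T^{-1}$ satisfies
$\partial_tZ=Zy$ with $y=T\,(\iota Y)\,T^{-1}$. Picard iteration gives
\[
\holo{X+Y}01=\sum_{n\ge0}\Bigl(\int_{\triangle_n}y(t_1)\cdots y(t_n)\Bigr)T(1).
\]
The series converges locally uniformly with all derivatives, since
$\triangle_n$ has volume $1/n!$. Its $n$-th term is \eqref{hn}: only the parts
$\dd t_i\,\iota Y(t_i)$ survive $\pi_{n*}$, and the $\dd t_i$ move to the left
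without signs because all the other factors are even.
\end{proof}

\begin{Lem}\label{lem-flat}
Let $\sfC$ be odd with $D\sfC+\sfC^2=0$. Then $U=\holo\sfC0t$ satisfies
\[
DU=U\,\sfC(t)-\sfC(0)\,U .
\]
\end{Lem}

\begin{proof}
Write $\ev^*\sfC=c+\dd t\,\alpha$, with $c=\sfC(t)$ odd and $\alpha$ even. The
hypothesis pulls back to
$(D+\dd t\,\partial_t)(c+\dd t\,\alpha)+(c+\dd t\,\alpha)^2=0$, where $D$ now
acts on $\lo M$. The coefficient of $\dd t$ gives
\[
D\alpha=\partial_tc+\alpha c-c\alpha .
\]
Since $U$ is even and $\partial_tU=U\alpha$, it follows that
\[
\partial_t(DU-Uc)=(DU)\alpha+U(D\alpha-\alpha c-\partial_tc)=(DU-Uc)\,\alpha .
\]
Thus $DU-Uc$ and $-\sfC(0)U$ solve the same linear equation. They agree at
$t=0$, so they are equal.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ATZ} H.~Abbaspour, T.~Tradler and M.~Zeinalian,
``Algebraic string bracket as a Poisson bracket,''
J.\ Noncommut.\ Geom.\ \textbf{4} (2010), 331--347.

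\bibitem{ANPS} A.~Alekseev, F.~Naef, J.~Pulmann and P.~\v{S}evera,
``Batalin--Vilkovisky structures on moduli spaces of flat connections,''
arXiv:2210.08944.

\bibitem{CCR} A.~S.~Cattaneo, P.~Cotta-Ramusino and C.~A.~Rossi,
``Loop observables for $BF$ theories in any dimension and the cohomology of
knots,'' Lett.\ Math.\ Phys.\ \textbf{51} (2000), 301--316.

\bibitem{CFP} A.~S.~Cattaneo, J.~Fr\"ohlich and B.~Pedrini,
``Topological field theory interpretation of string topology,''
Commun.\ Math.\ Phys.\ \textbf{240} (2003), 397--421.

\bibitem{CR} A.~S.~Cattaneo and C.~A.~Rossi,
``Higher-dimensional $BF$ theories in the Batalin--Vilkovisky formalism: The BV
action and generalized Wilson loops,''
Commun.\ Math.\ Phys.\ \textbf{221} (2001), 591--657.
Statement numbers refer to arXiv:math/0010172.

\bibitem{Chen} K.-T.~Chen, ``Iterated path integrals,''
Bull.\ Amer.\ Math.\ Soc.\ \textbf{83} (1977), 831--879.

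\bibitem{Ig} K.~Igusa, ``Iterated integrals of superconnections,''
arXiv:0912.0249.

\bibitem{KW} N.~Kawamoto and Y.~Watabiki,
``Even dimensional generalization of Chern--Simons action and new gauge
symmetry,'' Commun.\ Math.\ Phys.\ \textbf{144} (1992), 641--648.

\bibitem{Mn} P.~Mnev, ``A construction of observables for AKSZ sigma models,''
arXiv:1212.5751.

\bibitem{Q} D.~Quillen, ``Superconnections and the Chern character,''
Topology \textbf{24} (1985), 89--95.

\bibitem{R} C.~A.~Rossi, ``Holonomy and parallel transport in the differential
geometry of the space of loops and the groupoid of generalized gauge
transformations,'' arXiv:math/0401180.
\end{thebibliography}

\end{document}
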